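\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tw}{\operatorname{Tw}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\W}{\mathbf{W}}
\newcommand{\uW}{\underline{\mathbf{W}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gr}{{\textstyle\int}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{The classification of weak basic localizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck axiomatized weak equivalences of small categories in two ways: a weak basic localizer satisfies Quillen's Theorem A, and a basic localizer satisfies its relative form. We determine how the two notions are related. We give: (i) weak basic localizers which are not basic, including one that is strongly saturated and closed under sums, finite products and filtered colimits; (ii) a classification of all weak basic localizers, which shows that each contains a smallest basic localizer with the same aspherical categories and the same test categories; and (iii) two independent closure conditions which together make up the difference between the axioms.
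\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Outline}

Grothendieck's homotopy theory \cite{PS,Der} starts from a class $\W$ of functors between small categories, which play the role of weak equivalences. The main requirement on $\W$ is Quillen's \emph{Theorem A} \cite{Qui}. In its absolute form it defines the \bit{weak basic localizers}, and in its form relative to a base category it defines the \bit{basic localizers}. The two notions have been used side by side ever since.
\begin{itemize}
\item Maltsiniotis \cite{Mal} develops the theory of test categories for weak basic localizers, and the theory of homotopy colimits for basic localizers.
\item Cisinski proved Grothendieck's conjecture that the usual weak equivalences form the smallest basic localizer \cite{CisMin}, and also that they form the smallest weak one \cite[\S 6.1]{Cis}.
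\item Cisinski's theorems on strong saturation and on the existence of model structures \cite[\S 4.2]{Cis} assume the relative axiom.
\end{itemize}
This leaves the question of whether the absolute axiom implies the relative one, and if not, what the extra generality consists of. To our knowledge neither a proof nor a counterexample has been given. We answer both parts of the question.

\begin{itemize}
\item In \S\ref{sec:weak}, we recall the axioms and transport a weak basic localizer to simplicial sets. We prove the \bit{fiber criterion}: a map whose homotopy fibers are aspherical belongs to the localizer.

\item In \S\ref{sec:asph}, we isolate the properties of the class of aspherical objects in the notion of an \bit{asphericity class} $\A$. Using the Grothendieck construction, we show that maps with homotopy fibers in $\A$ are closed under homotopy colimits. We then attach a basic localizer $\W_\A$ to $\A$.

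\item In \S\ref{sec:class}, we prove the \bit{classification theorem} (Theorem \ref{thm:class}). The weak basic localizers are exactly the weakly saturated enlargements of the $\W_\A$ which create no new aspherical category. In particular, weak basic localizers give rise to no new notion of test category. No accessibility or large cardinal hypothesis is needed.

\item In \S\ref{sec:counter}, we show that \emph{the absolute axiom does not imply the relative one}.
\begin{itemize}
\item A weak basic localizer is basic if and only if it is closed under sums and under homotopy cobase change (Theorem \ref{thm:gap}).
\item Either condition can hold without the other (Theorems \ref{thm:torsion} and \ref{thm:bounded}). The relative axiom can fail already for finite posets.
\item Every asphericity class not containing the circle comes from a proper class of weak basic localizers which are not even closed under retracts (Theorem \ref{thm:many}).
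\end{itemize}
\end{itemize}

\subsection{Conventions}\label{subsec:conv}

We write $\Cat$ for the category of small categories and $e$ for its terminal object. For a functor $u : A \to B$ and an object $b \in B$, the \emph{slice} $A/b$ is the category of pairs $(a,\, u(a) \to b)$. We write $\Gr F$ for the covariant Grothendieck construction of a functor $F : I \to \Cat$.

A \emph{space} is a simplicial set. \emph{Weak equivalence} always has its usual meaning, and \emph{contractible} means weakly contractible. We apply these words to categories through the nerve $N$. Two maps are \emph{weakly equivalent} if they are joined by a zigzag of objectwise weak equivalences in the category of arrows. The homotopy fibers of a map are taken over all vertices of its target, and may be empty. Suspensions are unreduced.

We write $\el(X)$ for the category of simplices of a space $X$. For a map $X \to Y$ and a simplex $y : \Delta^n \to Y$, we put $X_y = X \times_Y \Delta^n$. We use the proper model structure on simplicial sets and the elementary properties of homotopy colimits \cite{BK,Hir}, together with the following standard facts.
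\begin{itemize}
\item[(F1)] There is a natural weak equivalence $N\el(X) \to X$. For a map $X \to Y$ there are isomorphisms $\el(X)/y \cong \el(X_y)$.
\item[(F2)] The last vertex functor $\el(NA) \to A$ is natural in $A$, and its slice over $a$ is isomorphic to $\el(N(A/a))$.
\item[(F3)] (Thomason \cite[Theorem 1.2]{Tho}.) For $F : I \to \Cat$ there is a natural weak equivalence $\hocolim_I NF \to N\Gr F$.
\end{itemize}
Here $\hocolim_I F$, for a diagram of spaces $F$, is the Bousfield--Kan model. Its $n$-simplices are the pairs $(i_0 \to \cdots \to i_n,\ x \in F(i_0)_n)$.

\section{Weak basic localizers}\label{sec:weak}

This section collects what we need about an arbitrary weak basic localizer. The axioms and their formal consequences are in \S\ref{subsec:axioms}, and the fiber criterion is in \S\ref{subsec:fiber}.

\subsection{The two sets of axioms}\label{subsec:axioms}

\begin{defn}
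A class $\W$ of morphisms in a category is \bit{weakly saturated} if
\begin{itemize}
\item[(S1)] it contains the identities,
\item[(S2)] it has the two-out-of-three property, and
\item[(S3)] whenever $ri = \id$ and $ir \in \W$, we have $r \in \W$.
\end{itemize}
It is \bit{strongly saturated} if it is the class of morphisms inverted by some functor.
\end{defn}

A weakly saturated class contains the isomorphisms. A strongly saturated class is closed under retracts. Closure under retracts implies (S3), since there $r$ is a retract of $ir$.

\begin{defn}
Let $\W$ be a weakly saturated class in $\Cat$. A category $A$ is \bit{$\W$-aspherical} if $A \to e$ lies in $\W$. Consider the following conditions.
\begin{itemize}
\item[(T)] Every category with a terminal object is $\W$-aspherical.
\item[(A)] A functor $u : A \to B$ lies in $\W$ provided that $A/b \to B/b$ does for every $b \in B$.
\item[(A$_{\mathrm{rel}}$)] A functor $u : A \to B$ over a category $C$ lies in $\W$ provided that $A/c \to B/c$ does for every $c \in C$.
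\end{itemize}
We call $\W$ a \bit{weak basic localizer} if it satisfies (T) and (A), and a \bit{basic localizer} if it satisfies (T) and (A$_{\mathrm{rel}}$).
\end{defn}

Condition (A) is the case $C = B$ of (A$_{\mathrm{rel}}$). Given (T), it says that a functor with $\W$-aspherical slices lies in $\W$. So its hypothesis depends only on the class of aspherical categories, which gives the following.

\begin{lem}\label{lem:enlarge}
Let $\W' \subset \W$ be weakly saturated classes in $\Cat$ with the same aspherical categories. If $\W'$ is a weak basic localizer, then so is $\W$. \qed
\end{lem}

For the rest of this section we fix a weak basic localizer $\W$, and say ``aspherical'' for ``$\W$-aspherical''. The next lemma is due to Grothendieck; see \cite[\S 1.1]{Mal}.

\begin{lem}\label{lem:formal}
The following statements hold.
\begin{enumerate}
\item If there is a natural transformation $u \Rightarrow v$, then $u \in \W$ if and only if $v \in \W$.
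\item A retract of an aspherical category is aspherical.
\item Every left or right adjoint lies in $\W$. In particular, a category with an initial object is aspherical.
\item A functor $u$ lies in $\W$ if and only if $u^{op}$ does.
\item A Grothendieck opfibration or fibration with aspherical fibers lies in $\W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The slices of the projection $A \times [1] \to A$ have terminal objects. So the projection and its two sections lie in $\W$. A natural transformation is a functor on $A \times [1]$, so (S2) gives the claim.

(2) Every endofunctor of an aspherical category lies in $\W$ by (S2). Now apply (S3) and (S2).

(3) If $u \dashv v$, then the slices of $u$ have terminal objects, so $u \in \W$. By (1) we have $vu \in \W$, so $v \in \W$.

(5), for opfibrations. The inclusion of the fiber over $b$ into the slice over $b$ is a right adjoint. So the slices are aspherical by (3).

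(4) The twisted arrow category has natural projections $A^{op} \leftarrow \Tw(A) \to A$. They are opfibrations, and their fibers $a/A$ and $(A/a)^{op}$ have initial objects. So both projections lie in $\W$, and the claim follows from (S2).

Finally, (5) for fibrations follows from (4).
\end{proof}

\subsection{The fiber criterion}\label{subsec:fiber}

\begin{notn}
We write $\uW$ for the class of maps of spaces $f$ such that $\el(f) \in \W$. It is weakly saturated. We call a space $X$ aspherical if $\el(X)$ is. Each $\Delta^n$ is aspherical by (T), so $X$ is aspherical if and only if $X \to \Delta^0$ lies in $\uW$.
\end{notn}

\begin{lem}\label{lem:spaces}
The following statements hold.
\begin{enumerate}
\item A map $X \to Y$ lies in $\uW$ if $X_y$ is aspherical for every simplex $y$ of $Y$.
\item If $X_1 \leftarrow X_0 \to X_2$ is a span of aspherical spaces and $X_0 \to X_1$ is injective, then its pushout is aspherical.
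\item The union of a nonempty well-ordered increasing family of aspherical spaces is aspherical.
\item Every contractible space is aspherical.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is (A) combined with (F1).

(2) Let $P$ be the pushout, let $\Lambda$ be the poset $1 \leftarrow 0 \to 2$, and let $G$ be the Grothendieck construction of the functor $i \mapsto \el(X_i)$ on $\Lambda$. Then $G \to \Lambda$ is an opfibration with aspherical fibers, and $\Lambda$ has an initial object. So $G$ is aspherical.

The canonical functor $G \to \el(P)$ is a fibration. Its fiber over a simplex $p$ is the category of elements of the span of sets $T_1 \leftarrow T_0 \to T_2$, where $T_i$ is the set of simplices of $X_i$ mapping to $p$. If $p$ does not lie in $X_2$, then this fiber is $e$. Otherwise $T_2$ is a point and $T_0 \to T_1$ is a bijection. In that case the full subcategory on $T_0 \sqcup T_2$ has a terminal object, and its inclusion into the fiber has a right adjoint. So all fibers are aspherical, and $P$ is aspherical by Lemma \ref{lem:formal}(5).

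(3) Let $X = \bigcup_{\alpha < \lambda} X_\alpha$. Send each simplex to the least $\alpha$ such that $X_\alpha$ contains it. This is a functor $\el(X) \to \lambda$ with slices $\el(X_\alpha)$, and $\lambda$ has an initial object.

(4) For $1 \le k \le n$, a union of $k$ facets of $\Delta^n$ is aspherical. This follows from (2) by induction on $k$, because the last facet meets the others in a union of $k-1$ facets of $\Delta^{n-1}$. In particular, horns are aspherical.

Let $X$ be contractible. Factor a vertex of $X$ as $\Delta^0 \to X' \to X$, where the first map is a transfinite composite of pushouts of horn inclusions and the second is a Kan fibration. Then $X'$ is aspherical by (2) and (3). The map $X' \to X$ is a trivial fibration, so it has a section, and Lemma \ref{lem:formal}(2) applies.
\end{proof}

We refer to the second part of the next result as the \bit{fiber criterion}.

\begin{prop}\label{prop:fiber}
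The following statements hold.
\begin{enumerate}
\item Every weak equivalence of spaces lies in $\uW$.
\item Every map of spaces with aspherical homotopy fibers lies in $\uW$.
\item A functor $u$ lies in $\W$ if and only if $Nu$ lies in $\uW$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $f : X \to Y$, choose a weak equivalence $j : Y \to Y'$ to a Kan complex. Form the pullback
\[ Z = (X \times Y) \times_{Y' \times Y'} (Y')^{\Delta^1} \]
along $jf \times j$. There are projections $p : Z \to X$ and $q : Z \to Y$. Constant paths give a map $s : X \to Z$ with $ps = \id$ and $qs = f$.

The map $(Y')^{\Delta^1} \to Y' \times Y'$ is a Kan fibration. By right properness, $Z_x$ is therefore the homotopy pullback of $jfx$ and $j$ for each simplex $x$ of $X$. Likewise $Z_y$ is the homotopy pullback of $jf$ and $jy$ for each simplex $y$ of $Y$. So $Z_x$ is contractible, and $Z_y$ is weakly equivalent to a homotopy fiber of $f$. Lemma \ref{lem:spaces}(1) and (4) give $p \in \uW$, and hence $s \in \uW$. It follows that $f \in \uW$ whenever all the $Z_y$ are aspherical.

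If $f$ is a weak equivalence, then the $Z_y$ are contractible, which proves (1). By (1), asphericity of spaces is invariant under weak equivalence, so the same argument proves (2). Finally, $\el(NA) \to A$ lies in $\W$ by (F2) and Lemma \ref{lem:spaces}(4), which proves (3).
\end{proof}

\begin{rem}
Parts (1) and (3) say that $\W$ contains the class $\W_\infty$ of weak equivalences of categories. This is Cisinski's minimality theorem for weak basic localizers \cite[\S 6.1]{Cis}. We have included a proof because it comes with part (2) at no extra cost.
\end{rem}

\section{Asphericity classes and the Grothendieck construction}\label{sec:asph}

We now study a class of aspherical objects without reference to a localizer. In \S\ref{subsec:maps} we prove closure properties of the maps whose homotopy fibers lie in such a class. In \S\ref{subsec:null} we apply these to nullification.

\subsection{Maps with aspherical homotopy fibers}\label{subsec:maps}

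We say that a category lies in a class of spaces if its nerve does.

\begin{defn}
An \bit{asphericity class} is a class $\A$ of spaces such that
\begin{itemize}
\item[(C1)] $\A$ contains $\Delta^0$ and is closed under weak equivalence, and
\item[(C2)] if $E \to B$ is a functor such that $B$ and all slices $E/b$ lie in $\A$, then $E$ lies in $\A$.
\end{itemize}
An \bit{$\A$-map} is a map of spaces all of whose homotopy fibers lie in $\A$.
\end{defn}

This is the homotopy invariant case of Maltsiniotis's asphericity structures \cite{MalAsph}.

\begin{ex}\label{ex:AW}
If $\W$ is a weak basic localizer, then the $\W$-aspherical spaces form an asphericity class $\A(\W)$, by (A) and Proposition \ref{prop:fiber}. A category lies in $\A(\W)$ if and only if it is $\W$-aspherical.
\end{ex}

We need two facts about slices and the Grothendieck construction.

\begin{lem}\label{lem:gr}
The following statements hold.
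\begin{enumerate}
\item For a functor $u : A \to B$ over $C$, the map $Nu$ is weakly equivalent to
\[ \hocolim_{c \in C} N(A/c) \to \hocolim_{c \in C} N(B/c). \]
\item Let $u : E \Rightarrow B$ be a natural transformation of functors $I \to \Cat$. For each object $(i,b)$ of $\Gr B$, the inclusion $E_i/b \to (\Gr E)/(i,b)$ is a right adjoint, and hence a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w : A \to C$ be the structure functor. The Grothendieck construction of $c \mapsto A/c$ is the category of triples $(a, c, w(a) \to c)$. Its projection to $A$ is natural in $A$, and has the left adjoint $a \mapsto (a, w(a), \id)$. Now apply (F3).

(2) An object of $(\Gr E)/(i,b)$ consists of a morphism $\varphi : j \to i$, an object $x \in E_j$, and a morphism $\beta : \varphi_* u_j(x) = u_i(\varphi_* x) \to b$. The left adjoint sends it to $(\varphi_* x, \beta)$.
\end{proof}

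For the rest of this section we fix an asphericity class $\A$. The slices of a functor need not be its homotopy fibers, as they are in Quillen's Theorem B. Nevertheless, membership in $\A$ passes from the former to the latter.

\begin{lem}\label{lem:slices}
The following statements hold.
\begin{enumerate}
\item Let $f : X \to Y$ be a map with $X_y \in \A$ for every simplex $y$. If $Y \in \A$, then $X \in \A$. In any case, $f$ is an $\A$-map.
\item If all slices of $u : E \to B$ lie in $\A$, then $Nu$ is an $\A$-map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is (C2) applied to $\el(f)$, using (F1). For the second, factor a vertex of $Y$ through a Kan fibration $P \to Y$ with $P$ contractible. The corresponding homotopy fiber is $X \times_Y P$, and the first claim applies to $X \times_Y P \to P$.

(2) Put $F(b) = N(E/b)$. The categories $B/b$ are contractible, so by Lemma \ref{lem:gr}(1) the map $Nu$ is weakly equivalent to the projection $\hocolim_B F \to NB$. The pullback of this projection along a simplex $\sigma : [n] \to B$ is $\hocolim_{[n]} F\sigma$. This is weakly equivalent to $F(\sigma(n))$, which lies in $\A$. So (1) applies.
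\end{proof}

\begin{prop}\label{prop:closure}
The $\A$-maps have the following closure properties.
\begin{enumerate}
\item They contain the weak equivalences and are closed under composition.
\item If $f : X \Rightarrow Y$ is a map of $I$-diagrams of spaces and each $f_i$ is an $\A$-map, then $\hocolim_I f$ is an $\A$-map.
\item The injective $\A$-maps are closed under pushout and transfinite composition.
\end{enumerate}
Moreover, $\A$ is closed under suspension.
\end{prop}

\begin{proof}
(1) Weak equivalences are $\A$-maps by (C1). For composition, we may assume that the $\A$-maps $X \to Y \to Z$ are Kan fibrations. For a vertex $z$ of $Z$, the map $X_z \to Y_z$ is a Kan fibration whose base and fibers lie in $\A$. So $X_z \in \A$ by Lemma \ref{lem:slices}(1).

(2) By functorial factorization we may assume that each $f_i$ is a Kan fibration. Then all slices of $u_i = \el(f_i)$ lie in $\A$, by (F1). By Lemma \ref{lem:gr}(2), so do all slices of $\Gr u$. Hence $N\Gr u$ is an $\A$-map by Lemma \ref{lem:slices}(2). By (F1) and (F3), it is weakly equivalent to $\hocolim_I f$.

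(3) The pushout of an injective map $f : X \to Y$ along $X \to X'$ is the homotopy pushout of the span of arrows $f \leftarrow \id_X \to \id_{X'}$, so (2) applies. For a transfinite sequence $(X_\alpha)$, we show by induction that $X_0 \to X_\alpha$ is an $\A$-map. Successor steps follow from (1). At a limit ordinal $\lambda$, the map $X_0 \to X_\lambda$ is the homotopy colimit of the maps $X_0 \to X_\alpha$ for $\alpha < \lambda$, so (2) applies.

For the last claim, apply (2) to the map from the span $\Delta^0 \leftarrow A \to \Delta^0$ to the constant span at $\Delta^0$.
\end{proof}

\begin{rem}
For closed classes of pointed spaces, results like Proposition \ref{prop:closure} are due to Dror Farjoun \cite{Far} and Chach\'olski \cite{Cha}. The same is true of the description of the fibers of nullification in Lemma \ref{lem:null} below. What we need is that they follow from (C1) and (C2) alone.
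\end{rem}

\subsection{The basic localizer of an asphericity class}\label{subsec:null}

We recall nullification \cite{Bou,Far}, in its unpointed form.

\begin{defn}
Let $S$ be a set of spaces. A Kan complex $Z$ is \bit{$S$-null} if $Z \to Z^A$ is a weak equivalence for every $A \in S$. A map $X \to Y$ is an \bit{$S$-equivalence} if $Z^Y \to Z^X$ is a weak equivalence for every $S$-null $Z$. We write $\W_S$ for the class of functors whose nerve is an $S$-equivalence, and we put
\[ \W_\A = \bigcup_{S \subset \A} \W_S , \]
where $S$ runs over all \emph{sets} of members of $\A$.
\end{defn}

By (F1), $\uW_S$ is the class of $S$-equivalences.

\begin{lem}\label{lem:basic}
Each $\W_S$ is a basic localizer. So is the union of the $\W_S$ over all subsets $S$ of a given class of spaces.
\end{lem}

\begin{proof}
The $S$-equivalences contain the weak equivalences, satisfy two-out-of-three, and are closed under retracts. They are closed under homotopy colimits, because $Z^{(-)}$ takes these to homotopy limits. So (A$_{\mathrm{rel}}$) follows from Lemma \ref{lem:gr}(1).

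The class $\W_S$ grows with $S$, so any set of functors in the union lies in a single $\W_S$. Each instance of each axiom involves only a set of functors, which proves the second claim.
\end{proof}

\begin{ex}\label{ex:Wn}
The empty set $S$ gives $\W_\infty$. For $0 \le n < \infty$, the set $\{S^{n+1}\}$ gives the class $\W_n$ of functors which are bijective on $\pi_k$ for all $k \le n$ and all basepoints. The $\W_n$-aspherical categories are the $n$-connected ones. Basic localizers generated by a set of aspherical categories are studied in \cite[\S 6.1]{Cis}, in connection with properness.
\end{ex}

\begin{lem}\label{lem:null}
Let $S \subset \A$ be a set. There are an endofunctor $P_S$ of spaces and a natural map $\eta_X : X \to P_S X$ such that
\begin{enumerate}
\item $P_S X$ is $S$-null and $\eta_X$ is an $S$-equivalence,
\item $f$ is an $S$-equivalence if and only if $P_S f$ is a weak equivalence, and
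\item $\eta_X$ is an $\A$-map.
\end{enumerate}
\end{lem}

\begin{proof}
Embed each $A \in S$ in a contractible space $CA$. Apply the small object argument to $X \to \Delta^0$, using the horn inclusions and the maps
\[ j_{A,n} : (CA \times \partial\Delta^n) \cup (A \times \Delta^n) \to CA \times \Delta^n \qquad (A \in S,\ n \ge 0). \]
A space $Z$ has the extension property for all these maps if and only if it is a Kan complex and each $Z^{CA} \to Z^A$ is a trivial fibration. This says that $Z$ is $S$-null. For such $Z$, the functor $Z^{(-)}$ takes each of these maps, and hence also $\eta_X$, to a trivial fibration. This proves (1). Part (2) follows, because an $S$-equivalence between $S$-null spaces is a weak equivalence.

The target of $j_{A,n}$ is contractible. Its source is weakly equivalent to the join of $A$ with $\partial\Delta^n$, which is the $n$-fold suspension of $A$ and so lies in $\A$. Thus $j_{A,n}$ is an $\A$-map, and (3) follows from Proposition \ref{prop:closure}(3).
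\end{proof}

\section{The classification}\label{sec:class}

In this section we combine the fiber criterion with Lemma \ref{lem:null}. The result is stated in \S\ref{subsec:thm}, and its consequences are drawn in \S\ref{subsec:cons}.

\subsection{The classification theorem}\label{subsec:thm}

\begin{thm}\label{thm:class}
Let $\A$ be an asphericity class.
\begin{enumerate}
\item The class $\W_\A$ is a basic localizer, and $\A(\W_\A) = \A$.
\item Every weak basic localizer $\W$ with $\A \subset \A(\W)$ contains $\W_\A$.
\item A map $f : X \to Y$ lies in $\uW_\A$ if and only if there is a map $g : Y \to Z$ such that $g$ and $gf$ are both $\A$-maps.
\end{enumerate}
Consequently, a class $\W$ of functors is a weak basic localizer if and only if it is weakly saturated and there is an asphericity class $\A$ such that $\W_\A \subset \W$ and every $\W$-aspherical category lies in $\A$. In that case $\A = \A(\W)$.
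\end{thm}

\begin{proof}
(1) The class $\W_\A$ is basic by Lemma \ref{lem:basic}. If $A \in \A$, then $A \to \Delta^0$ is an $\{A\}$-equivalence, so $A$ is $\W_\A$-aspherical. Conversely, suppose that $X \to \Delta^0$ is an $S$-equivalence for some set $S \subset \A$. Then $P_S X$ is contractible. So $X$ is weakly equivalent to a homotopy fiber of the $\A$-map $\eta_X$, and $X \in \A$.

(2) Let $f : X \to Y$ be an $S$-equivalence, where $S \subset \A$. The maps $\eta_X$ and $\eta_Y$ are $\A$-maps, and $P_S f$ is a weak equivalence. So all three lie in $\uW$ by Proposition \ref{prop:fiber}. Since $\eta_Y f = (P_S f)\eta_X$, we get $f \in \uW$. Now apply Proposition \ref{prop:fiber}(3).

(3) If $f$ is an $S$-equivalence with $S \subset \A$, take $g = \eta_Y$. Conversely, if $g$ and $gf$ are $\A$-maps, then both lie in $\uW_\A$ by (1) and the fiber criterion. Hence so does $f$.

If $\W$ is a weak basic localizer, then $\A = \A(\W)$ has the required properties by Example \ref{ex:AW} and (2). Conversely, given $\W$ and $\A$ as in the statement, (1) shows that $\W$ and $\W_\A$ have the same aspherical categories. So $\W$ is a weak basic localizer by Lemma \ref{lem:enlarge}, and $\A(\W) = \A$.
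\end{proof}

When the asphericity class is generated by a set, the classification can be stated in a homotopy category. For a set $S$ of spaces, let $\mathcal{H}_S$ be the homotopy category of $S$-null Kan complexes. For empty $S$ this is the classical homotopy category.

\begin{cor}\label{cor:param}
There is a bijection between
\begin{itemize}
\item weak basic localizers with the same aspherical categories as $\W_S$, and
\item weakly saturated classes $\mathbf{V}$ of morphisms of $\mathcal{H}_S$ which contain no morphism from a noncontractible space to $\Delta^0$.
\end{itemize}
It sends $\mathbf{V}$ to the class of functors $u$ such that $P_S Nu$ represents a morphism in $\mathbf{V}$.
\end{cor}

\begin{proof}
Given $\mathbf{V}$, this class of functors is weakly saturated, being the preimage of $\mathbf{V}$ under a functor. It contains $\W_S$ and has the same aspherical categories. So it is a weak basic localizer by Lemma \ref{lem:enlarge}.

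Conversely, let $\W$ be a weak basic localizer with $\A(\W) = \A(\W_S)$. This class contains $S$, so $\W_S \subset \W$ by Theorem \ref{thm:class}(2). By Proposition \ref{prop:fiber}(1), membership in $\uW$ depends only on the homotopy class of a map. So $\uW$ determines a class $\mathbf{V}$ in $\mathcal{H}_S$, which satisfies (S1) and (S2). To check (S3), replace $r$ by a Kan fibration and deform $i$ to a strict section, and then use (S3) for $\uW$. An $S$-null space in $\A(\W_S)$ is contractible, so $\mathbf{V}$ is as required.

The two constructions are mutually inverse, because $\eta_X$ always lies in $\uW_S$ and is a homotopy equivalence when $X$ is $S$-null.
\end{proof}

\subsection{Consequences}\label{subsec:cons}

The two axioms agree for localizers that are generated by declaring categories to be aspherical.

\begin{cor}
For every class $\mathcal{C}$ of small categories there is a smallest weak basic localizer for which the members of $\mathcal{C}$ are aspherical, and it is basic.
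\end{cor}

\begin{proof}
Take the union of the $\W_S$ over all sets $S$ of nerves of members of $\mathcal{C}$. It is basic by Lemma \ref{lem:basic}, and it makes the members of $\mathcal{C}$ aspherical. It is smallest by Theorem \ref{thm:class}(2).
\end{proof}

\begin{cor}
Let $\W$ be a weak basic localizer. Then $\W$ and the basic localizer $\W_{\A(\W)}$ have the same test categories. The same holds for weak, local and strict test categories.
\end{cor}

\begin{proof}
By Grothendieck's criteria \cite[Chapter 1]{Mal}, each of these four properties of a category $T$ is equivalent to the $\W$-asphericity of a family of categories which depends only on $T$. The two localizers have the same aspherical categories by Theorem \ref{thm:class}(1).
\end{proof}

\section{Weak basic localizers which are not basic}\label{sec:counter}

In \S\ref{subsec:gap} we identify what the relative axiom adds to the absolute one. In \S\ref{subsec:ex} we give the counterexamples, and in \S\ref{subsec:many} we show that counterexamples exist for every asphericity class that does not contain the circle.

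\subsection{The difference between the axioms}\label{subsec:gap}

A weak basic localizer $\W$ is \emph{closed under sums} if every coproduct of maps in $\uW$ lies in $\uW$. It is \emph{closed under homotopy cobase change} if, in every homotopy pushout square of spaces, the side opposite a map in $\uW$ lies in $\uW$. It is enough to check the latter for pushouts of injective maps in $\uW$.

\begin{thm}\label{thm:gap}
For a weak basic localizer $\W$, the following are equivalent.
\begin{enumerate}
\item The class $\W$ is a basic localizer.
\item If $f$ is a map of $I$-diagrams of spaces with every $f_i \in \uW$, then $\hocolim_I f \in \uW$.
\item The class $\W$ is closed under sums and under homotopy cobase change.
\end{enumerate}
\end{thm}

\begin{proof}
We use Proposition \ref{prop:fiber}(1) and (3) throughout.

(2) implies (1) by Lemma \ref{lem:gr}(1). Conversely, assume (1) and put $u_i = \el(f_i)$. The functor $\Gr u$ lies over $I$. The functor that it induces on slices over $i$ is weakly equivalent to $u_i$, by Lemma \ref{lem:gr}(2) with constant target $e$. So $\Gr u \in \W$, and (2) follows from (F1) and (F3).

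(2) implies (3), because sums and homotopy cobase changes are homotopy colimits of arrows.

Now assume (3). We first treat a map of spans
\[ (Y \leftarrow X \to Z) \longrightarrow (Y' \leftarrow X' \to Z') \]
with components in $\uW$. The induced map of homotopy pushouts factors as
\[ Y \sqcup^h_X Z \to Y' \sqcup^h_X Z \to Y' \sqcup^h_X Z' \to Y' \sqcup^h_{X'} Z' . \]
The first two maps are homotopy cobase changes of maps in $\uW$. The third is a homotopy cobase change of the fold map $X' \sqcup^h_X X' \to X'$. The fold map lies in $\uW$ by (S2), since it has a section which is a homotopy cobase change of $X \to X'$. So (2) holds for spans.

It follows by induction on $n$ that $g \times \partial\Delta^n \in \uW$ whenever $g \in \uW$. A general $\hocolim_I F$ is the union of the preimages $H_n$ of the skeleta of $NI$. The space $H_n$ is obtained from $H_{n-1}$ by attaching $F(i_0) \times \Delta^n$ along $F(i_0) \times \partial\Delta^n$, for each nondegenerate simplex $i_0 \to \cdots \to i_n$. So $f$ induces a map in $\uW$ on each $H_n$. Finally, the union of the $H_n$ is weakly equivalent to their telescope, which is a homotopy pushout of sums of the $H_n$. This proves (2).
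\end{proof}

\begin{cor}\label{cor:model}
Let $\W$ be a weak basic localizer. Suppose that simplicial sets have a model structure whose cofibrations are the injections and whose weak equivalences are the maps in $\uW$. Then $\W$ is basic.
\end{cor}

\begin{proof}
Trivial cofibrations are closed under sums and pushouts, and every map of spaces is weakly equivalent to an injection. So condition (3) of Theorem \ref{thm:gap} holds.
\end{proof}

\subsection{Two counterexamples}\label{subsec:ex}

We now show that neither half of condition (3) follows from the other. The first example rests on a simple fact about abelian groups. The torsion subgroup and the rationalization together detect whether a group is zero, but not whether a homomorphism is invertible.

\begin{defn}
For $2 \le n \le \infty$, let $\W_n^{\mathrm{tor}}$ be the class of functors $u$ such that
\begin{itemize}
\item $u$ induces an equivalence of fundamental groupoids, and
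\item for every basepoint and every integer $k$ with $2 \le k \le n$, the map $\pi_k(u)$ is an isomorphism on torsion subgroups and after tensoring with $\QQ$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:torsion}
The class $\W_n^{\mathrm{tor}}$ is a weak basic localizer which is not basic. It is strongly saturated, and it is closed under sums, finite products and filtered colimits. For $n = 2$, condition \textup{(A$_{\mathrm{rel}}$)} fails for a triangle of finite posets.
\end{thm}

\begin{proof}
Consider groupoids equipped with a family of local systems of abelian groups. A morphism is a functor together with maps of local systems, taken up to natural isomorphism. Such a morphism is invertible exactly when the functor is an equivalence and the maps of local systems are isomorphisms. Send a category to its fundamental groupoid, equipped with the local systems $(\pi_k)_{\mathrm{tors}}$ and $\pi_k \otimes \QQ$ for $2 \le k \le n$. This functor inverts exactly $\W_n^{\mathrm{tor}}$, which is therefore strongly saturated.

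Closure under sums is clear. Nerves, homotopy groups, torsion subgroups and rationalization all commute with finite products and filtered colimits, which gives the other two closure properties.

An abelian group with no torsion and zero rationalization is zero. So the $\W_n^{\mathrm{tor}}$-aspherical categories are the $n$-connected ones. Since $\W_n \subset \W_n^{\mathrm{tor}}$, Example \ref{ex:Wn} and Lemma \ref{lem:enlarge} show that $\W_n^{\mathrm{tor}}$ is a weak basic localizer.

Choose a functor $u : A \to B$ whose nerve is weakly equivalent to the self-map of $K(\ZZ,2)$ inducing multiplication by $2$. Then $u \in \W_n^{\mathrm{tor}}$. Over the poset $\Lambda = (1 \leftarrow 0 \to 2)$, it induces a functor
\[ u' : A' = \Gr \bigl( A \xleftarrow{\ \id\ } A \to e \bigr) \longrightarrow B' = \Gr \bigl( B \xleftarrow{\ u\ } A \to e \bigr). \]
On the slices over $0$ and $2$, the functor $u'$ is an isomorphism. On the slice over $1$ it is weakly equivalent to $u$. So the hypothesis of (A$_{\mathrm{rel}}$) holds. By (F3), however, $A'$ is contractible and $NB'$ is weakly equivalent to the mapping cone of $Nu$. That cone is simply connected with $\pi_2 \cong \ZZ/2$. So $u' \notin \W_n^{\mathrm{tor}}$.

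For $n = 2$ we may instead use a degree two self-map of $S^2$. To model it, take the connected double cover of the four-element poset whose nerve is a circle. Adjoin two incomparable elements above everything in both source and target. Then $A'$ and $B'$ are finite posets.
\end{proof}

\begin{defn}
Let $\W^{\mathrm{bd}}$ be the class of functors $u$ such that
\begin{itemize}
\item $u$ induces an equivalence of fundamental groupoids and an isomorphism on integral homology, and
\item there is an integer $m$ such that $H_k(u;L)$ is an isomorphism for all $k \ge m$ and all local systems $L$ on the target.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:bounded}
The class $\W^{\mathrm{bd}}$ is a weak basic localizer which is closed under homotopy cobase change but not under sums. In particular, it is not basic.
\end{thm}

\begin{proof}
An equivalence of fundamental groupoids identifies the local systems on source and target, so (S2) holds. The class is closed under retracts, as one sees by pulling local systems back along the retraction. It contains $\W_\infty$. Its aspherical categories are simply connected and acyclic, and hence contractible. So it is a weak basic localizer by Lemma \ref{lem:enlarge}. Closure under homotopy cobase change follows from the van Kampen theorem and from excision with local coefficients.

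For $k \ge 2$, form $Y_k$ by attaching a $(k+1)$-cell to $S^1 \vee S^k$ along
\[ 2t - 1 \in \ZZ[t^{\pm 1}] \cong \pi_k(S^1 \vee S^k). \]
The inclusion $f_k : S^1 \to Y_k$ is an isomorphism on $\pi_1$. The relative chain complex of universal covers is $\ZZ[t^{\pm 1}] \xrightarrow{2t-1} \ZZ[t^{\pm 1}]$, in degrees $k+1$ and $k$. It becomes acyclic on setting $t = 1$, so $f_k \in \uW^{\mathrm{bd}}$. But $H_k(Y_k, S^1; \ZZ[t^{\pm 1}]) \cong \ZZ[1/2]$ is nonzero. So no integer $m$ works for $\coprod_k f_k$.
\end{proof}

\begin{rem}
By Corollary \ref{cor:model}, neither example is the class of weak equivalences of a model structure on simplicial sets with the usual cofibrations. So the relative axiom cannot be dropped from Cisinski's construction of such model structures \cite[\S 4.2]{Cis}.
\end{rem}

\subsection{Counterexamples with prescribed aspherical categories}\label{subsec:many}

If the circle is $\W$-aspherical, then $\W_0 \subset \W$ by Theorem \ref{thm:class}(2). So the only such weak basic localizer consisting of $\pi_0$-bijections is $\W_0$ itself. In all other cases there are many.

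\begin{thm}\label{thm:many}
Let $\A$ be an asphericity class which does not contain $S^1$. For each uncountable cardinal $\kappa$ there is a weak basic localizer $\W^\kappa \subset \W_0$ with $\A(\W^\kappa) = \A$ which is neither basic nor closed under retracts. Moreover, $\W^\kappa \ne \W^\lambda$ whenever $\lambda > 2^\kappa$.
\end{thm}

\begin{proof}
The class $\A$ is closed under suspension. It is also closed under homotopy retracts, because it equals $\A(\W_\A)$ and each $\A(\W_S)$ is closed under them. So $\A$ contains neither $\emptyset$ nor $S^0$, and all its members are connected. A connected space with $H^1(-;\ZZ) \ne 0$ has $S^1$ as a homotopy retract, so $H^1(A;\ZZ) = 0$ for all $A \in \A$. Thus discrete spaces and $K(\ZZ,1)$ are $S$-null for every set $S \subset \A$. It follows that the functors in $\W_\A$ are bijective on $\pi_0$ and on $H^1(-;\ZZ)$.

The abelian groups of cardinality less than $\kappa$ form a Serre class. Let $\mathbf{U}$ be the class of functors which are bijective on $\pi_0$ and induce an isomorphism on $H^1(-;\ZZ)$ modulo this Serre class. It is weakly saturated and contains $\W_\A$. Call a category $A$ \emph{large} if $H^1(A;\ZZ)$ has cardinality at least $\kappa$. The source of a functor in $\mathbf{U}$ is large if and only if its target is. Put
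\[ \W^\kappa = \W_\A \cup \{ u \in \mathbf{U} : \text{the source and target of $u$ are large} \}. \]
Under the hypothesis of (S2) or (S3) for $\W^\kappa$, all functors involved lie in $\mathbf{U}$. So either all the categories involved are large or none is. In the first case the conclusion follows from the axiom for $\mathbf{U}$, and in the second from the axiom for $\W_\A$. Hence $\W^\kappa$ is weakly saturated. Since $e$ is not large, $\W^\kappa$ and $\W_\A$ have the same aspherical categories. So $\W^\kappa$ is a weak basic localizer with $\A(\W^\kappa) = \A$.

Let $X$ be a wedge of $\kappa$ circles, so that $H^1(X;\ZZ)$ has cardinality $2^\kappa$. The inclusion $f : X \to X \vee S^1$ is surjective on $H^1$ with kernel $\ZZ$. So it lies in $\uW^\kappa$, but not in $\uW^\lambda$ for $\lambda > 2^\kappa$. The map $\Delta^0 \to S^1$ is both a retract and a homotopy cobase change of $f$, and it does not lie in $\uW^\kappa$. So $\W^\kappa$ is not closed under retracts, and it is not basic by Theorem \ref{thm:gap}.
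\end{proof}

\begin{rem}
Every basic localizer is strongly saturated \cite[\S 4.2]{Cis}. Theorem \ref{thm:many} shows that this fails for weak basic localizers, even when the aspherical categories are just the contractible ones.
\end{rem}

\begin{thebibliography}{Mal05b}

\bibitem[BK72]{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Bou94]{Bou} A.~K. Bousfield, \emph{Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. \textbf{7} (1994), 831--873.

\bibitem[Cha96]{Cha} W. Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math. J. \textbf{84} (1996), 599--631.

\bibitem[Cis04]{CisMin} D.-C. Cisinski, \emph{Le localisateur fondamental minimal}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{45} (2004), 109--140.

\bibitem[Cis06]{Cis} D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

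\bibitem[DF96]{Far} E. Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem[Gro83]{PS} A. Grothendieck, \emph{Pursuing stacks}, manuscript, 1983.

\bibitem[Gro91]{Der} A. Grothendieck, \emph{Les D\'erivateurs}, Chapitre XVI: \emph{Les localiseurs fondamentaux}, manuscript, 1990--1991, edited by M. K\"unzer, J. Malgoire and G. Maltsiniotis.

\bibitem[Hir03]{Hir} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Mal05a]{Mal} G. Maltsiniotis, \emph{La th\'eorie de l'homotopie de Grothendieck}, Ast\'erisque \textbf{301} (2005).

\bibitem[Mal05b]{MalAsph} G. Maltsiniotis, \emph{Structures d'asph\'ericit\'e, foncteurs lisses, et fibrations}, Ann. Math. Blaise Pascal \textbf{12} (2005), 1--39.

\bibitem[Qui73]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

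\bibitem[Tho79]{Tho} R.~W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 91--109.

\end{thebibliography}

\end{document}
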